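\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rU}{\mathrm U}
\newcommand{\rO}{\mathrm O}
\newcommand{\rH}{\mathrm H}
\newcommand{\rS}{\mathrm S}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\veps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

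\title{$\ell^2$-Betti numbers and free group factors\\ from easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\ell^2$-Betti numbers of all easy quantum groups between $\rU_N$ and $\rU_N^+$, and find that they can be non-zero in any positive degree. We also determine them for the interpolating hyperoctahedral series of Raum and Weber, whose members of finite level $k\geq 2$ turn out to generate free group factors.
\end{abstract}

\section{Introduction}

Easy quantum groups \cite{BS,TW} are the compact matrix quantum groups whose intertwiners are spanned by set partitions. They include the orthogonal, unitary and permutation groups together with their liberations. Raum and Weber classified the orthogonal ones \cite{RW}, and Mang and Weber classified those lying between $\rU_N$ and $\rU_N^+$ \cite{MW1,MW2}. Each classification produced a new infinite family. Its members are given by combinatorial conditions on partitions, from which their homological and operator algebraic properties are hard to read off.

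This article is concerned with the $\ell^2$-Betti numbers \cite{Ky08} of these two families. The $\ell^2$-Betti numbers vanish for $\hat\rO_N^+$ \cite{Ve,CHT} and for $\hat\rS_N^+$ \cite{BFG,KRVV}, and they were computed for the quantum reflection groups in \cite{KRVV}. On the unitary side, Kyed and Raum proved $\beta_1^{(2)}(\hat\rU_N^+)=1$ \cite{KR}. Bichon, Kyed and Raum then showed that $\hat\rU_N^+$ and its half-liberation $\hat\rU_N^*$ both have the sequence $0,1,0,0,\dots$ \cite{BKR}. For general unitary easy quantum groups, Mang computed the first cohomology with trivial coefficients \cite{Ma24}. To our knowledge, the $\ell^2$-Betti numbers of the two families have otherwise remained open outside the coamenable cases. We compute all of them.

The unitary family consists of quantum groups $\rU_N^D$, indexed by the subsets $D\subset\NN_0$ that are closed under addition. It contains $\rU_N^+$ for $D=\NN_0$ and $\rU_N^*$ for $D=\NN_0\setminus\{0\}$. Define a partial order on $\ZZ$ by
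\[
 m\prec n\quad\Longleftrightarrow\quad m<n\ \text{ and }\ n-m\in D .
\]
An \emph{ideal} is a subset $J\subset\ZZ$ that is downward closed for $\prec$, is bounded above, and contains all sufficiently negative integers. The group $\ZZ$ acts freely by translation on the set $\cJ$ of ideals. Let $L_J$ be the simplicial complex whose vertices are the maximal elements of $J$ and the minimal elements of $\ZZ\setminus J$, and whose simplices are the finite antichains of vertices.

\begin{introtheorem}\label{thm:A}
For all $N\geq2$, all $D$ and all $p\geq0$,
\[
 \beta_p^{(2)}(\hat\rU_N^D)=\sum_{J\in\cJ/\ZZ}\dim\widetilde H_{p-1}(L_J;\CC).
\]
\end{introtheorem}

The remaining easy quantum groups between $\rU_N$ and $\rU_N^+$ are infinite and coamenable, so that their $\ell^2$-Betti numbers vanish. The formula shows that the two examples of \cite{BKR} are exceptional.

\begin{introcorollary}\label{cor:B}
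Let $N\geq2$.
\begin{enumerate}
\item $\beta_1^{(2)}(\hat\rU_N^D)$ equals $1$ for $\rU_N^+$ and $\rU_N^*$, and equals $0$ for every other $D$.
\item For $p\geq2$, the number $\beta_p^{(2)}(\hat\rU_N^D)$ is a positive integer if $D=\{0,p,2p,2p+1,2p+2,\dots\}$, and it is infinite if $D=p\NN_0$.
\item If $D$ is generated by $2$ and $2k+1$ with $k\geq1$, then $\beta_2^{(2)}(\hat\rU_N^D)=k-1$ and all other $\ell^2$-Betti numbers vanish.
\end{enumerate}
\end{introcorollary}

The orthogonal family is the series $\rH_N^{\pi_k}$, $1\leq k\leq\infty$, which starts at the hyperoctahedral quantum group $\rH_N^{\pi_1}=\rH_N^+$. Let $\omega_l$ be the number of proper edge colourings, with $N$ colours, of a ball of diameter $l$ in the $N$-regular tree. The ball is centred at a vertex for even $l$ and at the midpoint of an edge for odd $l$. Thus $\omega_l=N\,((N-1)!)^{v_l}$, where
\[
 v_{2r}=1+N\sum_{j=0}^{r-2}(N-1)^j,\qquad v_{2r+1}=2\sum_{j=0}^{r-1}(N-1)^j
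\]
count the interior vertices of the ball.

\begin{introtheorem}\label{thm:C}
Let $N\geq3$ and $2\leq k<\infty$. Then $\Pol(\rH_N^{\pi_k})$ has cohomological dimension one, $\beta_p^{(2)}(\hat\rH_N^{\pi_k})=0$ for $p\neq1$, and
\[
 \beta_1^{(2)}(\hat\rH_N^{\pi_k})=
 \begin{cases}
 \dfrac{N}{2\omega_{k-1}}-\dfrac1{\omega_k}&\text{if $k$ is even,}\\[2ex]
 \dfrac{N-1}{\omega_{k-1}}-\dfrac N{2\omega_k}&\text{if $k$ is odd.}
 \end{cases}
\]
All $\ell^2$-Betti numbers of $\hat\rH_N^{\pi_\infty}$ vanish.
\end{introtheorem}

This was the last gap in the orthogonal classification. Every other orthogonal easy quantum group is of one of three kinds \cite{We,RW}:
\begin{itemize}
\item it is coamenable;
\item it is $\rO^+$ or $\rS^+$, up to a direct or free product with $\ZZ_2$;
\item it is a semidirect product $\hat\Lambda\rtimes\rS_N$, whose $\ell^2$-Betti numbers are those of the discrete group $\Lambda$ divided by $N!$.
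\end{itemize}

Our description of the series also identifies its von Neumann algebras. Banica showed that $\mathrm L^\infty(\rU_2^+)$ is a free group factor \cite{Ba}, whereas Brannan and Vergnioux showed that $\mathrm L^\infty(\rO_N^+)$ is not one for $N\geq 3$ \cite{BV}.

\begin{introtheorem}\label{thm:D}
For all $N\geq3$ and $2\leq k<\infty$, the von Neumann algebra $\mathrm L^\infty(\rH_N^{\pi_k})$ is an interpolated free group factor.
\end{introtheorem}

The starting point of the proofs is the idea of \cite{BKR}. There, $\rU_N^+$ is viewed as a graded twist \cite{BNY} of a free product whose factors have no $\ell^2$-homology, so that only the way in which the factors are assembled contributes. We view $\rU_N^D$ as a twist of a graph product by the shift on $\ZZ$. The grading group is now infinite, and the scaling formula of \cite{BKR} no longer transports the answer. We replace it by a resolution indexed by the cubes of the lattice $\cJ$. Discarding $\ell^2$-acyclic stabilisers from such a resolution is the method used by Davis and Okun for graph products of groups \cite{DO}. For $\rH_N^{\pi_k}$ we untwist by a grading over $\ZZ_2^{*N}$, which reveals an amalgamated free product of finite-dimensional algebras.

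\section{Preliminaries}\label{sec:prelim}

All quantum groups below are of Kac type. We write $h$ for the Haar state, $\veps$ for the counit, $S$ for the antipode, and $V^+=V\cap\ker\veps$. The trivial module is denoted by $\CC$.

\begin{description}
\item[$\ell^2$-Betti numbers.]
If $\Pol(\GG)\subset\Pol(\KK)$ is a Hopf $*$-subalgebra and $M=\mathrm L^\infty(\KK)$, then
\begin{equation}\label{eq:betti}
 \beta_p^{(2)}(\hat\GG)=\dim_M\Tor_p^{\Pol(\GG)}(M,\CC);
\end{equation}
see \cite{Ky08} and \cite[Section 4]{BKR}. L\"uck's dimension is additive on short exact sequences and on direct sums. The dimension of the colimit of a sequence of finite-dimensional $M$-modules is at most the lower limit of their dimensions \cite[Theorems 6.7 and 6.13]{Lu}.

\item[Vanishing results.]
If $\GG$ is infinite then $\beta_0^{(2)}(\hat\GG)=0$ \cite{Ky11}. We call $\GG$ \emph{$\ell^2$-acyclic} if all $\ell^2$-Betti numbers of $\hat\GG$ vanish. Infinite coamenable quantum groups are $\ell^2$-acyclic \cite{Kyam}, and so is $\rO_N^+$ for $N\geq2$ \cite{Ve,CHT}. By the K\"unneth formula \cite{Ky12}, finite products of $\ell^2$-acyclic quantum groups are $\ell^2$-acyclic. The projective quantum groups $\mathrm{PU}_N^+$ and $\mathrm{PO}_N^+$ coincide \cite{Ba}. The scaling formula \cite[Theorem D]{BKR} doubles all $\ell^2$-Betti numbers in passing from $\rO_N^+$ to $\mathrm{PO}_N^+$. Hence $\mathrm{PU}_N$ and $\mathrm{PU}_N^+$ are $\ell^2$-acyclic for $N\geq2$.

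\item[Flatness.]
A cosemisimple Hopf algebra is flat, on either side, over each of its Hopf subalgebras \cite{Ch}.

\item[The unitary family.]
Read a word $w$ in the letters $u,\bar u$ as a walk on $\ZZ$ starting at $0$, where $u$ is a step up and $\bar u$ is a step down. A letter has \emph{level} $n$ if its step joins $n$ and $n+1$. The quantum group $\rU_N^D$ is determined by its spaces of fixed vectors. The one for the tensor product $w$ is spanned by the pairings of the letters of $w$ with the following two properties:
\begin{itemize}
\item each pair consists of one $u$ and one $\bar u$ of the same level;
\item pairs of levels $m$ and $n$ cross only if $|m-n|\notin D$.
\end{itemize}
This is the category $\mathcal I_D$ of \cite{MW2}, where $|m-n|$ is called the colour distance. By \cite{MW1,MW2}, an easy quantum group between $\rU_N$ and $\rU_N^+$ is either some $\rU_N^D$ or a quantum subgroup of $\rU_N^\emptyset$. The latter is coamenable by Lemma \ref{lem:twist} below, as $\rU_N^{\ZZ}$ is a compact group and $\ZZ$ is amenable.

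\item[The orthogonal family.]
The partition $\pi_k$ has $k$ blocks, and is given by the word $a_1\cdots a_ka_k\cdots a_1a_1\cdots a_ka_k\cdots a_1$ \cite{RW}. Capping its innermost pairs produces $\pi_l$ for $l<k$. After a rotation, $\pi_l$ acts on $(\CC^N)^{\ot2l}$ as the projection onto the basis vectors with palindromic index.

For multi-indices of length $l$, put $u_{\bi\bj}=u_{i_1j_1}\cdots u_{i_lj_l}$. Then $A_k=\Pol(\rH_N^{\pi_k})$ is the quotient of $\Pol(\rO_N^+)$ by the relations
\begin{equation}\label{eq:pik}
 u_{\bi\bj}u_{\bi\bj'}^*=0=u_{\bj\bi}u_{\bj'\bi}^*\qquad(\bj\neq\bj',\ l\leq k).
\end{equation}
For $k=\infty$ the relations are imposed for all $l$.

\item[Amalgamated free products of von Neumann algebras.]
Consider the class of tracial von Neumann algebras that are finite direct sums of interpolated free group factors, hyperfinite $\mathrm{II}_1$ factors and algebras of type $\mathrm I_n$ with $n<\infty$. Dykema proved that this class is closed under free products with amalgamation over finite-dimensional subalgebras \cite{Dy}.
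\end{description}

\section{Amalgamated free products inside quantum groups}

The first lemma is a standard Mayer--Vietoris sequence (cf.\ \cite{Di}), and extends the free product sequence used in \cite{BKR}.

\begin{lemma}\label{lem:MV}
Let $H=H_1*_CH_2$ be an augmented algebra. Assume that $H_i=C\oplus H_i^\circ$ as $C$-bimodules and that $H_i$ is flat as a right $C$-module. Then $H$ is flat as a right module over $H_1$ and over $H_2$, and
\[
 0\to H\ot_C\CC\to(H\ot_{H_1}\CC)\oplus(H\ot_{H_2}\CC)\to\CC\to0
\]
is exact.
\end{lemma}

\begin{proof}
The algebra $H$ is the direct sum of $C$ and the alternating tensor products, over $C$, of $H_1^\circ$ and $H_2^\circ$. Let $W_i$ be the sum of those that end in $H_i^\circ$. Then $H=(C\oplus W_{3-i})\ot_CH_i$, which gives flatness.

The sequence is exact in the middle and on the right because $H_1$ and $H_2$ generate $H$. A word ending in $H_i^\circ$ is sent to itself in $H\ot_{H_{3-i}}\CC$, and to a combination of shorter words in $H\ot_{H_i}\CC$. Looking at the longest words in an element of $H\ot_C\CC$ shows that the first map is injective.
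\end{proof}

By a \emph{coideal} of $A=\Pol(\GG)$ we mean a subspace $V$ with $\Delta(V)\subset V\ot A$. Subalgebras are unital.

\begin{lemma}\label{lem:haar}
\begin{enumerate}
\item If $V$ is a coideal and $1\notin V$, then $h(V)=0$.
\item If a coideal $*$-subalgebra is the algebra of functions on a finite set, then $h$ restricts to the uniform measure.
\item Let $C\subset H_1,H_2$ be coideal $*$-subalgebras, with $C$ finite-dimensional. If $H_1*_CH_2\to A$ is injective, then $H_1$ and $H_2$ are free with amalgamation over $C$ with respect to $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in V$ we have $h(x)1=(\id\ot h)\Delta(x)\in V$, which proves (1).

Every action of a compact quantum group on a finite set is given by a magic unitary \cite{Wa}, and so preserves the uniform state $\mu$. Applying $h$ to $(\mu\ot\id)\Delta(x)=\mu(x)1$ gives $h(x)=\mu(x)$. This is (2).

For (3), let $H_i^\circ$ be the orthogonal complement of $C$ in $H_i$. It is a coideal and a $C$-bimodule, and hence so is the span $V$ of the alternating products of $H_1^\circ$ and $H_2^\circ$. By injectivity, $V\cap C=0$. Now (1) gives $h(V)=0$, and so $V\perp C$.
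\end{proof}

\section{The unitary family as twisted graph products}\label{sec:unitary}

Fix $N\geq2$ and $D$. Let $R=\Pol(\rU_N^+)$ if $0\in D$, and $R=\Pol(\rU_N)$ otherwise. For $n\in\ZZ$, let $R_n$ be a copy of $R$ with fundamental corepresentation $v^{(n)}$.

Let $P$ be the graph product \cite{CF} of the $R_n$. It is the quotient of their free product in which $R_m$ and $R_n$ commute whenever $m\neq n$ are incomparable for $\prec$. For $Q\subset\ZZ$, let $P_Q$ be the graph product of the $R_n$ with $n\in Q$. Applying the counit to all other factors defines a Hopf algebra retraction $P\to P_Q$, so $P_Q$ is a Hopf $*$-subalgebra of $P$.

We form the crossed product $P\rtimes\ZZ$, in which a group-like unitary $z$ satisfies $zv^{(n)}z^{-1}=v^{(n+1)}$. A description of $\rU_N^D$ in terms of such products is due to Mang \cite{Ma22}. We include a proof of the version that we need.

\begin{lemma}\label{lem:twist}
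The entries of $v^{(0)}z$ generate a copy of $\Pol(\rU_N^D)$ in $P\rtimes\ZZ$.
\end{lemma}

\begin{proof}
Put $u=v^{(0)}z$. Moving every $z$ to the right turns a tensor word in $u,\bar u$ into a word in the $v^{(n)},\bar v^{(n)}$, followed by a power of $z$. A letter of level $n$ receives the superscript $n$, and the power of $z$ is the endpoint of the walk.

By Tannaka--Krein duality, the intertwiners of $P$ are generated by the duality morphisms of the $v^{(n)}$ and by the flips between strands with labels $m,n$ such that $|m-n|\notin D$. A diagram composed of these is a multiple of a pairing. Two pairs that cross must meet somewhere in the diagram, so their labels satisfy $|m-n|\notin D$. Conversely, any pairing with only such crossings is a diagram of this kind, as one sees by drawing it with straight chords in a disc. So the words in $u,\bar u$ have exactly the fixed vectors that define $\rU_N^D$.
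\end{proof}

The twist couples the levels along a line. To see the commutation relations one has to pass from this line to the whole lattice $\cJ$.

Join two ideals by an edge if they differ in one element. An \emph{interval} is a set $Y=\{J\in\cJ: J^-\subset J\subset J^+\}$ with $J^-\subset J^+$ in $\cJ$, and we put $Q_Y=J^+\setminus J^-$. This set is finite, and the graph $Y$ is connected. We call $Y$ a \emph{cube} if $Q_Y$ is an antichain. The cubes strictly containing the one-point cube $\{J\}$ correspond to the simplices of $L_J$.

For $J,J'\in Y$, let $\cA_Y(J,J')\subset P$ be the span of all products along walks in $Y$ from $J$ to $J'$. Here a step that adds $n$ contributes an entry of $v^{(n)}$, and a step that removes $n$ contributes an entry of $\bar v^{(n)}$. Define $\cA(J,J')$ in the same way using all walks in $\cJ$. These spaces are subcoalgebras, and both $*$ and $S$ exchange $J$ and $J'$. They are the morphism spaces of linear categories $\cA_Y\subset\cA$. Unitarity gives
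\begin{equation}\label{eq:morita}
 1\in\cA_Y(J,J')\,\cA_Y(J',J).
\end{equation}
Hence restriction to any single object is a Morita equivalence. Write $J_n=\{m\in\ZZ:m<n\}$.

\begin{lemma}\label{lem:line}
We have $\Pol(\rU_N^D)=\bigoplus_n\cA(J_0,J_n)z^n$.
\end{lemma}

\begin{proof}
Let $\mathcal L(m,n)$ be the span of the products along walks from $J_m$ to $J_n$ that visit only ideals of the form $J_l$. By Lemma \ref{lem:twist}, $\Pol(\rU_N^D)=\bigoplus_n\mathcal L(0,n)z^n$. We must show that a product $x$ along an arbitrary walk from $J_0$ to $J_n$ lies in $\mathcal L(0,n)$.

Choose $a<b$ such that the walk stays between $J_a$ and $J_b$. For an ideal $J$ in this range, let $V_J$ and $W_J$ be the spans of the products along an increasing walk from $J_a$ to $J$, and from $J$ to $J_b$, respectively. Two increasing walks with the same endpoints differ by exchanges of consecutive incomparable elements, and such exchanges do not affect the span. In particular $V_JW_J=V_{J_b}\subset\mathcal L(a,b)$. Since $1\in W_JW_J^*$, we obtain
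\[
 V_JV_J^*\subset V_{J_b}V_{J_b}^*\subset\mathcal L(a,a).
\]
Now insert $1\in V_J^*V_J$ at every ideal $J$ visited by the walk. Each step then contributes an element of $V_JV_J^*$, where $J$ is its larger endpoint. Thus $x\in V_{J_0}^*\,\mathcal L(a,a)\,V_{J_n}\subset\mathcal L(0,n)$.
\end{proof}

A left $\cA$-module is a family of vector spaces $V(J)$ with an action $\cA(J,J')\ot V(J')\to V(J)$. The counit defines the trivial module $\CC$. For an interval $Y$, put $F_Y=\cA\ot_{\cA_Y}\CC$. By \eqref{eq:morita}, for every $J'\in Y$ we have
\begin{equation}\label{eq:FY}
 F_Y(J)=\cA(J,J')\ot_{\cA_Y(J',J')}\CC .
\end{equation}

\begin{lemma}\label{lem:inject}
The natural map $F_Y(J)\to P\ot_{P_{Q_Y}}\CC$ is injective.
\end{lemma}

\begin{proof}
Let $r\colon P\to P_{Q_Y}$ be the retraction. The map $J\mapsto\tilde J=(J\cup J^-)\cap J^+$ sends a walk in $\cJ$ to a walk in $Y$, deleting exactly the steps whose label is outside $Q_Y$. Hence $r$ maps $\cA(J,J')$ into $\cA_Y(\tilde J,J')$ for $J'\in Y$.

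As in Radford's biproduct decomposition, consider $\rho(x)=x_{(1)}S(r(x_{(2)}))$. This map vanishes on $PP_{Q_Y}^+$ and sends $\cA(J,J')$ into $\cA(J,\tilde J)$. It satisfies $x=\rho(x_{(1)})r(x_{(2)})$.

Let $x\in\cA(J,J')\cap PP_{Q_Y}^+$. Write $\rho(x_{(1)})\ot r(x_{(2)})=\sum_ic_i\ot y_i$, with linearly independent $c_i\in\cA(J,\tilde J)$ and with $y_i\in\cA_Y(\tilde J,J')$. Then $\sum_i\veps(y_i)c_i=\rho(x)=0$, so every $\veps(y_i)$ vanishes. Therefore $x=\sum_ic_iy_i$ is zero in $F_Y(J)$.
\end{proof}

Let $Y$ be an interval or all of $\cJ$. We define a complex of $\cA$-modules by
\[
 K_p(Y)=\bigoplus_{c_0\subsetneq\dots\subsetneq c_p}F_{c_0},
\]
where the sum runs over the chains of cubes contained in $Y$. The differential is $\sum_i(-1)^id_i$, where $d_i$ deletes $c_i$. The map $d_0$ also applies the natural map $F_{c_0}\to F_{c_1}$.

\begin{lemma}\label{lem:resolution}
The complex $K_*(\cJ)$ is a resolution of the trivial module.
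\end{lemma}

\begin{proof}
We show by induction on $|Q_Y|$ that $K_*(Y)$ resolves $F_Y$ for every interval $Y$. The lemma then follows by taking the direct limit over all intervals.

If $Y$ is a cube, then it is the largest element of the poset of cubes in $Y$. Appending $Y$ to a chain gives a contraction of $K_*(Y)$ onto $F_Y$.

Otherwise, choose $n\in Q=Q_Y$ that is maximal in $Q$ but not minimal. Consider the intervals
\[
 Y_1=\{J\in Y:n\notin J\},\qquad
 Y_2=\{J\in Y: m\in J\text{ for all }m\prec n\},\qquad Y_0=Y_1\cap Y_2 .
\]
Let $Q_0$ be the set of elements of $Q\setminus\{n\}$ that are incomparable with $n$. Then $Q_{Y_0}=Q_0$, $Q_{Y_1}=Q\setminus\{n\}$ and $Q_{Y_2}=Q_0\cup\{n\}$, and all three are proper subsets of $Q$.

Every cube $c\subset Y$ lies in $Y_1$ or in $Y_2$. Indeed, suppose that the largest ideal of $c$ contains $n$, and that the smallest one misses some $m\prec n$. Then both $m$ and $n$ lie in the antichain $Q_c$, which is impossible. So we have an exact sequence of complexes
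\[
 0\to K_*(Y_0)\to K_*(Y_1)\oplus K_*(Y_2)\to K_*(Y)\to0 .
\]
By the induction hypothesis and the long exact homology sequence, it remains to prove the exactness of
\begin{equation}\label{eq:MVF}
 0\to F_{Y_0}\to F_{Y_1}\oplus F_{Y_2}\to F_Y\to0 .
\end{equation}

A morphism $F_Y\to V$ is a family of vectors $\xi_J\in V(J)$, $J\in Y$, such that $a\xi_{J'}=\veps(a)\xi_J$ for $a\in\cA_Y(J,J')$. It suffices to impose this condition along edges, and every edge of $Y$ lies in $Y_1$ or $Y_2$. Hence $F_Y$ is the pushout of $F_{Y_1}$ and $F_{Y_2}$ over $F_{Y_0}$. So \eqref{eq:MVF} is exact except possibly on the left.

Comparing presentations shows that $P_Q=P_{Q_{Y_1}}*_{P_{Q_0}}P_{Q_{Y_2}}$. The retractions and the flatness theorem verify the hypotheses of Lemma \ref{lem:MV}. Since $P$ is flat over $P_Q$, the map
\[
 P\ot_{P_{Q_0}}\CC\to(P\ot_{P_{Q_{Y_1}}}\CC)\oplus(P\ot_{P_{Q_{Y_2}}}\CC)
\]
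is injective. By Lemma \ref{lem:inject}, so is the first map of \eqref{eq:MVF}.
\end{proof}

\section{The orthogonal family as amalgams of finite-dimensional algebras}\label{sec:orthogonal}

Fix $N\geq3$. Let $\Gamma=\langle s_1,\dots,s_N\mid s_i^2=1\rangle$, and let $T$ be its Cayley tree, with root $1$ and edges $\{g,gs_i\}$. Put $e_i=\{1,s_i\}$.

Let $\cD_k$ be the universal $*$-algebra generated by projections $p_j^e$, for edges $e$ and $1\leq j\leq N$, subject to two conditions.
\begin{enumerate}
\item[(a)] For each vertex $g$, the array $(p^e_j)_{e\ni g,\,j}$ is a magic unitary. That is, each row and each column consists of orthogonal projections with sum $1$.
\item[(b)] $p^e_j$ and $p^f_{j'}$ commute if $e$ and $f$ lie on a path with at most $k$ edges.
\end{enumerate}
One should think of $p_j^e$ as the event that $e$ has colour $j$ in a proper edge colouring of $T$. The group $\Gamma$ acts by $g\cdot p^e_j=p^{ge}_j$. The connection between $\rH_N^+$ and quantum automorphisms of $T$ also appears in \cite{RV}.

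\begin{lemma}\label{lem:crossed}
For $1\leq k\leq\infty$, the assignment $u_{ij}\mapsto p_j^{e_i}s_i$ defines an isomorphism $A_k\cong\cD_k\rtimes\Gamma$.
\end{lemma}

\begin{proof}
Let $k=1$. Relations \eqref{eq:pik} say that distinct entries in a row or column of $u$ have product zero. Hence $(u_{ij}^2)$ is a magic unitary, and $s_i=\sum_ju_{ij}$ is a symmetry with $s_iu_{ij}^2=u_{ij}^2s_i=u_{ij}$. The inverse map sends $p_j^{\{g,gs_i\}}$ to $gu_{ij}^2g^{-1}$. This proves the case $k=1$.

A multi-index $\bi$ of length $l$ describes a walk from the root, with edges $f_1,\dots,f_l$ and endpoint $s_\bi=s_{i_1}\cdots s_{i_l}$. In $A_1$ we have
\begin{equation}\label{eq:walk}
 u_{\bi\bj}=p^{f_1}_{j_1}\cdots p^{f_l}_{j_l}\,s_\bi .
\end{equation}

Assume \eqref{eq:pik}. We prove by induction on $l\leq k$ that the projections along any walk of length $l$ commute. After conjugating by $\Gamma$, the walk starts at the root. By induction, $q=p^{f_2}_{j_2}\cdots p^{f_l}_{j_l}$ is a projection. The first relation in \eqref{eq:pik} gives $p^{f_1}_jq\,p^{f_1}_{j'}=0$ for $j\neq j'$, so $q$ commutes with every $p^{f_1}_j$. Summing over $j_2,\dots,j_{l-1}$ shows that $p^{f_l}_{j_l}$ does too. Hence (b) holds.

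Conversely, assume (b). The first relation in \eqref{eq:pik} is then immediate from \eqref{eq:walk}. After reversing the multi-indices, the second reads $u_{\bj\bi}^*u_{\bj'\bi}=0$. Suppose that the walks $\bj$ and $\bj'$ first differ at step $t$, where they use distinct edges $f,f'$ issuing from a common vertex. Then $u_{\bj\bi}=p^f_{i_t}u_{\bj\bi}$ and $u_{\bj'\bi}=p^{f'}_{i_t}u_{\bj'\bi}$. These two projections are orthogonal by (a).
\end{proof}

Now let $2\leq k<\infty$, and let $T'$ be the barycentric subdivision of $T$. For a vertex $x$ of $T'$, let $E(x)$ be the set of edges of $T$ whose midpoint is within distance $(k-1)/2$ of $x$. Distances are measured in $T$.

The set $E(x)$ is a ball of diameter $k$ or $k-1$. The diameter is even when $x$ is a vertex of $T$ and odd when $x$ is a midpoint. For adjacent $x$ and $y$, the smaller of the two balls is contained in the larger.

Let $B(x)$ be the algebra of functions on the proper edge colourings of $E(x)$. Colourings always extend, so inclusions of balls induce inclusions of these algebras. Write $m_i$ for the midpoint of $e_i$, and put
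\[
 B_0=B(1),\qquad B_i=B(m_i)\rtimes\langle s_i\rangle,\qquad C_i=\text{the smaller of $B(1)$ and $B(m_i)$}.
\]

\begin{lemma}\label{lem:star}
The algebra $\cD_k$ is the amalgam of the algebras $B(x)$ over the tree $T'$. Moreover,
\[
 A_k=\bigl(\cdots((B_0*_{C_1}B_1)*_{C_2}B_2)\cdots\bigr)*_{C_N}B_N .
\]
\end{lemma}

\begin{proof}
For each edge $e$, the points $x$ with $e\in E(x)$ form a subtree of $T'$. So the amalgam has a well-defined generator $p^e_j$, the indicator function of the colourings that give $e$ the colour $j$. Two edges lie in a common $E(x)$ exactly when they lie on a path with at most $k$ edges. Since $k\geq2$, the edges at any given vertex lie in a common $E(x)$. Finally, for commuting projections, (a) says precisely that the colouring is proper. The two presentations therefore agree.

The group $\Gamma$ acts on $T'$, and the star formed by $1,m_1,\dots,m_N$ is a strict fundamental domain. The stabiliser of $1$ is trivial and that of $m_i$ is $\langle s_i\rangle$. The iterated amalgam maps to $\cD_k\rtimes\Gamma$. An inverse is obtained by sending $s_i$ to $s_i$, and $B(gx)$ to $gB(x)g^{-1}$ for $x$ in the star.
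\end{proof}

For a subtree $S\subset T$ containing the root, let $\cD(S)\subset\cD_k$ be the subalgebra generated by the $p^e_j$ with $e$ in $S$.

\begin{lemma}\label{lem:coideal}
For $1\leq k\leq\infty$ and every vertex $g$ of $S$, the space $\cD(S)g$ is a coideal of $A_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:walk} and the relations $\sum_jp^e_j=1$, this space is spanned by the $u_{\bi\bj}$ for which $\bi$ is a walk in $S$ from $1$ to $g$. It remains to note that $\Delta(u_{\bi\bj})=\sum_{\mathbf l}u_{\bi\mathbf l}\ot u_{\mathbf l\bj}$.
\end{proof}

In particular, $B_0$, $B_i$ and $C_i$ are coideal $*$-subalgebras. By Lemma \ref{lem:haar}, the Haar state is uniform on $B(1)$ and $B(m_i)$, and it vanishes on $\cD_kg$ for $g\neq1$.

\section{Calculations}

We now apply the resolutions of Sections \ref{sec:unitary} and \ref{sec:orthogonal}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
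Put $A=\Pol(\rU_N^D)$, and let $M$ be the von Neumann algebra of $P\rtimes\ZZ$. For ideals $J,J'$, define
\[
 \cB(J,J')=\bigoplus_n\cA(J,J'+n)z^n\subset P\rtimes\ZZ .
\]
Each $\cB(J,J)$ is a Hopf $*$-subalgebra, and $\cB(J_0,J_0)=A$ by Lemma \ref{lem:line}. By \eqref{eq:morita}, $\cB(J_0,J)$ is an invertible $A$--$\cB(J,J)$-bimodule, and multiplication is an isomorphism
\begin{equation}\label{eq:MB}
 M\ot_A\cB(J_0,J)\cong M .
\end{equation}

The shift induces isomorphisms $F_c(J)\to F_{c+n}(J+n)$. Let $az^n\in A$, with $a\in\cA(J_0,J_n)$, act on $K_*=K_*(\cJ)(J_0)$ by first shifting by $n$ and then applying $a$. By Lemma \ref{lem:resolution}, $K_*$ is a resolution of the trivial $A$-module.

The group $\ZZ$ acts freely on chains of cubes. Consider a chain with smallest cube $c$, choose $J\in c$, and put $H_c=\cA_c(J,J)$. By \eqref{eq:FY}, the orbit of this chain contributes the summand $\cB(J_0,J)\ot_{H_c}\CC$ to $K_*$. The bimodule $\cB(J_0,J)$ is projective over $A$, and it is flat over the Hopf subalgebra $H_c\subset\cB(J,J)$. So \eqref{eq:MB} gives
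\begin{equation}\label{eq:shapiro}
 \Tor_q^A\bigl(M,\cB(J_0,J)\ot_{H_c}\CC\bigr)\cong\Tor_q^{H_c}(M,\CC).
\end{equation}

If $c=\{J\}$, then $H_c=\CC$. In this case \eqref{eq:shapiro} is $M$ for $q=0$ and vanishes for $q>0$.

If $c$ is larger, then $Q_c$ is a non-empty antichain, so that letters with different labels commute. Along a closed walk in $c$, the letters with label $n$ alternate between $v^{(n)}$ and $\bar v^{(n)}$. Thus $H_c$ is the tensor product of $|Q_c|$ copies of $\Pol(\mathrm{PU}_N)$, or of $\Pol(\mathrm{PU}_N^+)$. By \eqref{eq:betti} and the vanishing results of Section \ref{sec:prelim}, the module \eqref{eq:shapiro} has dimension zero for every $q$.

Consider the spectral sequence
\[
 E^1_{pq}=\Tor^A_q(M,K_p)\ \Longrightarrow\ \Tor^A_{p+q}(M,\CC).
\]
All terms with $q>0$ have dimension zero. In the row $q=0$, the chains whose smallest cube is not a point span a subcomplex of dimension zero. In the quotient by this subcomplex, the face map $d_0$ vanishes.

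The remaining chains have the form $\{J\}\subsetneq c_1\subsetneq\dots\subsetneq c_p$. For fixed $J$, they are the $(p-1)$-simplices of the barycentric subdivision of $L_J$, with the empty simplex in degree $p=0$. The quotient complex is therefore, up to sign,
\[
 \bigoplus_{J\in\cJ/\ZZ}M\ot_\CC\widetilde C_{*-1}(\operatorname{sd}L_J;\CC).
\]
Taking the dimension of its homology and using \eqref{eq:betti} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
(1) The condition $1\in D$ holds exactly for $\rU_N^+$ and $\rU_N^*$. In that case $\prec$ is the usual order, $\cJ$ is a single orbit, and $L_J$ consists of two points.

In general, the maximal elements of $J$ form a non-empty set that spans a connected subcomplex of $L_J$, and so do the minimal elements of $\ZZ\setminus J$. If $L_J$ is disconnected, each element of the first set precedes each element of the second. Then every element of $J$ precedes every element of $\ZZ\setminus J$. Choosing $m\in J$ with $m+1\notin J$ shows that $1\in D$.

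(2) Let $D=\{0,p,2p,2p+1,\dots\}$. Translate $J$ so that $0$ is the smallest integer outside $J$. Then $\ZZ\setminus J$ lies between $D$ and $\NN_0$, so $\cJ/\ZZ$ is finite. Each $L_J$ is finite as well, because an antichain meets each residue class modulo $p$ at most once.

The vertices of $L_{J_0}$ are $-p,\dots,p-1$, and the only relations among them are $m\prec m+p$. Thus $L_{J_0}$ is a join of $p$ two-point sets, which is a sphere of dimension $p-1$.

For $D=p\NN_0$, the poset is a disjoint union of $p$ chains. Every $L_J$ is again such a sphere, and $\cJ/\ZZ$ is infinite.

(3) Up to translation, $\ZZ\setminus J=2\NN_0\cup(x+2\NN_0)$ for a unique $x\in\{1,3,\dots,2k+1\}$. For $x=2k+1$, the complex $L_J$ is the edge $\{0,2k-1\}$. For smaller $x$, its vertices are $-2,\,x-2,\,0,\,x$. We always have $-2\prec0$ and $x-2\prec x$. The only other possible relation is $-2\prec x$, which holds exactly for $x=2k-1$. Hence $L_J$ is a path for $x=2k-1$, and it is a $4$-cycle for the $k-1$ remaining values of $x$.
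\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $k<\infty$ and $A=A_k$. The algebras $C_i$ are finite-dimensional and semisimple, so Lemma \ref{lem:MV} applies to each amalgamation in Lemma \ref{lem:star}. Inducing the resulting sequences to $A$ and splicing them gives the exact sequence
\begin{equation}\label{eq:res}
 0\to\bigoplus_{i=1}^NA\ot_{C_i}\CC\to\bigoplus_{i=0}^NA\ot_{B_i}\CC\to\CC\to0 .
\end{equation}

For a finite-dimensional $\mathrm C^*$-subalgebra $B\subset A$, we have $A\ot_B\CC\cong Aq_B$, where $q_B\in B$ is the support projection of $\veps|_B$. So \eqref{eq:res} is a projective resolution. The algebra $A$ is infinite-dimensional, hence $\beta_0^{(2)}=0$ and $\CC$ is not projective. It follows that $A$ has cohomological dimension one, that $\beta_p^{(2)}=0$ for $p\neq1$, and that
\[
 \beta_1^{(2)}=\sum_{i=1}^Nh(q_{C_i})-\sum_{i=0}^Nh(q_{B_i}).
\]

On each of $B(1)$ and $B(m_i)$, the counit is evaluation at the colouring that gives $\{g,gs_j\}$ the colour $j$. If $\delta$ is the indicator function of this colouring in $B(m_i)$, then $q_{B_i}=\delta(1+s_i)/2$. By the remark following Lemma \ref{lem:coideal},
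\[
 h(q_{C_i})=\frac1{\omega_{k-1}},\qquad h(q_{B_0})=\frac1{\dim B(1)},\qquad h(q_{B_i})=\frac1{2\dim B(m_i)}\quad(i\geq1).
\]
The pair $(\dim B(1),\dim B(m_i))$ is $(\omega_k,\omega_{k-1})$ for even $k$ and $(\omega_{k-1},\omega_k)$ for odd $k$. This gives the stated formula.

Now let $M=\mathrm L^\infty(\rH_N^{\pi_\infty})$. The algebra $\cD_\infty$ consists of the locally constant functions on the proper edge colourings of $T$. So for every finite $k$, the algebra $C_i$ embeds in $A_\infty$ as a coideal, and $q_{C_i}$ again has trace $1/\omega_{k-1}$. By \eqref{eq:res}, the module $\Tor_p^{A_k}(M,\CC)$ vanishes for $p\geq2$, and has dimension at most $N/\omega_{k-1}$ for $p=1$. Since $A_\infty=\varinjlim A_k$, we have
\[
 \Tor_p^{A_\infty}(M,\CC)=\varinjlim_k\Tor_p^{A_k}(M,\CC).
\]
As $\omega_k\to\infty$, this has dimension zero for $p\geq1$. In degree $0$ the $\ell^2$-Betti number vanishes because $A_\infty$ is infinite-dimensional.
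\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $M=\mathrm L^\infty(\rH_N^{\pi_k})$. Each partial amalgam in Lemma \ref{lem:star} is generated by coideals, and is therefore a coideal $*$-subalgebra. By Lemma \ref{lem:haar}(3), $M$ is the corresponding iterated amalgamated free product of tracial von Neumann algebras. So it belongs to Dykema's class. It is not amenable, because it contains the group von Neumann algebra of $\Gamma$. It remains to show that $M$ is a factor.

Since $h$ vanishes on $\cD_kg$ for $g\neq1$, we have $M=\cD_k''\rtimes\Gamma$. The group $\Gamma$ has infinite conjugacy classes, so any central element $y$ of $M$ lies in $\cD_k''$ and is $\Gamma$-invariant.

Remove from $T'$ the edge joining $1$ and $m_1$. By Lemma \ref{lem:star}, this decomposes $\cD_k$ as $\cD^+*_{C_1}\cD^-$, where $\cD^\pm$ is generated by the algebras $B(x)$ on one side of the removed edge. Both $\cD^+$ and $\cD^-$ have the form $\cD(S)$, so they are coideals by Lemma \ref{lem:coideal}. By Lemma \ref{lem:haar}(3) they are free over $C_1$, whence $(\cD^+)''\cap(\cD^-)''=C_1$.

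An element of $\cD_k$ involves only finitely many edges. It therefore has a $\Gamma$-translate in $\cD^+$ and another in $\cD^-$. Approximating the invariant element $y$ in the $2$-norm by elements of $\cD_k$ shows that $y\in(\cD^+)''\cap(\cD^-)''=C_1$.

Thus $y$ is a function of the colouring of a finite ball $E$, and its image in $\cD_\infty$ is $\Gamma$-invariant. Choose $g\in\Gamma$ with $gE$ far from $E$. Since $N\geq3$, any proper colouring of $E$ and any proper colouring of $gE$ extend to a common proper colouring of $T$. The equality $g\cdot y=y$ then forces $y$ to be constant.
\end{proof}

\end{document}
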